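\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\dstext}[1]{\quad\text{#1}\quad}
\newcommand{\sH}{\mathcal H}
\newcommand{\bh}{\mathcal B(\mathcal H)}
\newcommand{\cstaralg}{$C^*$-algebra}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\title[Normalizers and Approximate Units]{A Short Proof of Pitts's Theorem on\\
Normalizers and Approximate Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be an abelian $C^*$-subalgebra of a \cstaralg\ $A$. Pitts proved
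that $n^*nd=dn^*n\in D$ whenever $n$ normalizes $D$ and $d\in D$, and deduced
that an approximate unit for a regular MASA is an approximate unit for the
ambient algebra. We obtain both results from a single norm limit, using no
representations, operator topologies or square roots.

As an application, given a MASA $D$ in $\mathcal B(\ell^2)$, we construct a
partial isometry at distance one from the span of the normalizers of $D$ in any
\cstaralg\ containing $\mathcal B(\ell^2)$.
\end{abstract}
\maketitle

\section{Introduction}

The theory of Kumjian~\cite{Kumjian} and Renault~\cite{Renault} builds a twisted
groupoid from a suitable maximal abelian $*$-subalgebra (MASA) of a \cstaralg.
The arrows of the groupoid come from normalizers, and the construction depends
on knowing that $n^*n$ lies in the subalgebra for each normalizer $n$. We use
the terminology of~\cite{Pitts}.

\begin{definition}
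Let $D$ be an abelian $C^*$-subalgebra of a \cstaralg\ $A$; we call $(A,D)$ an
\textit{inclusion}, and a \textit{MASA inclusion} if $D$ is maximal abelian.
An element $n\in A$ is a \textit{normalizer} if $nDn^*\subseteq D$ and
$n^*Dn\subseteq D$. The normalizers form a selfadjoint set $N(A,D)$, and the
inclusion is \textit{regular} if $\overline{\spn}\,N(A,D)=A$.
\end{definition}

We assume neither units nor separability. As usual, approximate units consist of
positive contractions, and $\hat D$ is the set of characters of $D$.

One of Renault's axioms for a Cartan subalgebra \cite[Definition~5.1]{Renault}
asks that $D$ contain an approximate unit $(u_\lambda)$ for $A$. Under this
axiom there is the familiar formula
\begin{equation}\label{old}
  n^*n=\lim_\lambda n^*u_\lambda n\in D \qquad (n\in N(A,D));
\end{equation}
see for instance \cite[Observation~1.3]{Pitts}. Pitts discovered that the axiom
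follows from the others. He showed that in any inclusion, $n^*n$ commutes with
$D$ and multiplies $D$ into itself \cite[Proposition~2.1]{Pitts}, and concluded
that regular MASA inclusions always satisfy the axiom
\cite[Theorem~2.6]{Pitts}.

Pitts's argument, the only earlier one we know, runs as follows. With $h=n^*n$,
a square root shows that $d^*hd\in D$ for $d\in D$. Next $A$ is represented on a
Hilbert space $\sH$, and the projection $Q$ onto $\overline{D\sH}$ is
introduced. One strong operator limit gives $QhQ\in D'$, and another gives
$Q^\perp hQ=0$. Together these show that $h$ commutes with $D$, after which a
second square root yields $hD\subseteq D$.

The aim of this note is to show that all of these steps can be omitted. Although
\eqref{old} can fail when $(u_\lambda)$ is only an approximate unit for $D$, it
becomes true once it is multiplied by an element $d$ of $D$. The reason is that
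$(nd)(nd)^*\in D$ by the very definition of a normalizer. Section~\ref{main}
derives both of Pitts's results, in full, from this observation.
Section~\ref{example}, which is not needed for those proofs, uses the
commutation relation to give a short proof of a stronger form of
\cite[Theorem~3.7]{Pitts}.

Two standard facts will be used, and we prove them here. Versions of both appear
in \cite[Section~1]{Pitts}, where the computation behind the first is credited to
\cite[Lemma~3.10(2)]{BFPR} and the second is described as folklore. The symbol
$1$ denotes a unit adjoined to $A$.

\begin{fact}\label{absorb}
Let $(A,D)$ be an inclusion and let $(u_\lambda)$ be an approximate unit for $D$.
If $x\in A$ and $xx^*\in D$, then $u_\lambda x\to x$ in norm.
\end{fact}

\begin{proof}
$\norm{x-u_\lambda x}^2=\norm{(1-u_\lambda)xx^*(1-u_\lambda)}
\leq\norm{xx^*-u_\lambda xx^*}\to 0$.
\end{proof}

\begin{fact}\label{state}
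Let $(A,D)$ be an inclusion and let $\rho$ be a state on $A$ with
$\rho|_D\in\hat D$. If $d\in D$ and $\rho(d)=1$, then $\rho(ad)=\rho(a)$ for all
$a\in A$.
\end{fact}

\begin{proof}
Extend $\rho$ to a state on the unitization. As $\rho$ is multiplicative on $D$,
the Cauchy--Schwarz inequality gives
$|\rho(a(1-d))|^2\leq\rho(aa^*)\,\rho((1-d)^*(1-d))=\rho(aa^*)\,|1-\rho(d)|^2=0$.
\end{proof}

\section{The Commutation Relation and Its Consequences}\label{main}

We begin with the commutation relation, which holds in every inclusion.

\begin{proposition}[{Pitts \cite[Proposition~2.1]{Pitts}}]\label{commute}
Suppose $(A,D)$ is an inclusion and $n\in N(A,D)$. Then
\[
  n^*nd=dn^*n\in D \dstext{and} nn^*d=dnn^*\in D \qquad (d\in D).
\]
Moreover, any two states on $A$ which extend the same character of $D$ agree at
$n^*n$ and at $nn^*$.
\end{proposition}

\begin{proof}
Let $(u_\lambda)$ be an approximate unit for $D$ and let $d\in D$. Since
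$(nd)(nd)^*=n(dd^*)n^*\in D$, Fact~\ref{absorb} gives $u_\lambda nd\to nd$.
Multiplying on the left by $n^*$,
\begin{equation}\label{new}
  n^*nd=\lim_\lambda\,(n^*u_\lambda n)\,d .
\end{equation}
Both $n^*u_\lambda n$ and $d$ belong to $D$, so $n^*nd\in D$. If $d=d^*$, they are
commuting selfadjoint elements, so the limit is selfadjoint; that is,
$n^*nd=dn^*n$. By linearity this equality holds for all $d\in D$.

Given $\sigma\in\hat D$, pick $d\in D$ with $\sigma(d)=1$. By Fact~\ref{state},
every state $\rho$ extending $\sigma$ satisfies
$\rho(n^*n)=\rho(n^*nd)=\sigma(n^*nd)$, a number independent of $\rho$.

The assertions about $nn^*$ follow on replacing $n$ by $n^*$.
\end{proof}

The passage to approximate units is the same as in~\cite{Pitts}.

\begin{theorem}[{Pitts \cite[Theorem~2.6]{Pitts}}]\label{unit}
Let $D$ be a regular MASA in $A$, and let $(u_\lambda)$ be any approximate unit
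for $D$. Then $(u_\lambda)$ is an approximate unit for $A$.
\end{theorem}

\begin{proof}
For $n\in N(A,D)$, the selfadjoint element $nn^*$ commutes with $D$ by
Proposition~\ref{commute}, so it lies in $D$ by maximality. Hence
$u_\lambda n\to n$ by Fact~\ref{absorb}. Because $(u_\lambda)$ is bounded,
$\{a\in A: u_\lambda a\to a\}$ is a closed subspace, and by regularity it is all
of $A$. Taking adjoints gives $au_\lambda\to a$ for every $a\in A$.
\end{proof}

\begin{remark}
Commutativity of $D$ played no part in Fact~\ref{absorb} or in~\eqref{new}. Thus
for an arbitrary $C^*$-subalgebra $D\subseteq A$, with normalizers defined as
before, \eqref{new} and its adjoint show that $n^*n$ and $nn^*$ belong to
\[
  \mathcal I:=\{a\in A: aD\cup Da\subseteq D\}.
\]
Consequently, \textit{a regular $C^*$-subalgebra $D$, abelian or not, contains an
approximate unit for $A$ if and only if $\mathcal I=D$.} Indeed, if
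$\mathcal I=D$, then $nn^*\in D$ for every normalizer $n$, and the proof of
Theorem~\ref{unit} applies. Conversely, if $(u_\lambda)\subseteq D$ is an
approximate unit for $A$ and $a\in\mathcal I$, then
$a=\lim_\lambda au_\lambda\in D$.
\end{remark}

\section{An Example}\label{example}

Throughout this section $\sH$ is a separable Hilbert space of infinite dimension
and $D$ is a MASA in $\bh$. Pitts proved that $D$ is not a regular MASA in any
\cstaralg\ containing $\bh$ \cite[Theorem~3.7]{Pitts}, and asked for a specific
operator outside $\overline{\spn}\,N(\bh,D)$. His proof treats separately the
cases where $D$ is and is not atomic, and draws on the theory of
pseudo-expectations and on a theorem of Kadison and Singer.

Proposition~\ref{commute} allows a direct argument, which covers all $D$ at once
and does not require $D$ to be maximal abelian in the larger algebra. For atomic
$D$, the non-regularity of $(\bh,D)$ goes back to Katavolos and Paulsen
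\cite[Proposition~19]{KP}. Our operator is modelled on the isometry which
Manuilov \cite[Proposition~2.1]{Manuilov} used to show that the operators with
boundedly many non-zero entries in each row and column are not dense in $\bh$.

\begin{theorem}\label{far}
There is a partial isometry $V\in\bh$ such that
\[
  \dist\bigl(V,\spn N(B,D)\bigr)=1
\]
for every \cstaralg\ $B$ containing $\bh$ as a $C^*$-subalgebra. In particular,
no such inclusion $(B,D)$ is regular.
\end{theorem}

\begin{proof}
Being an infinite dimensional von Neumann algebra, $D$ contains a sequence of
mutually orthogonal non-zero projections. Split the sequence into infinitely many
infinite sets and sum each set. This produces a countably infinite family of
mutually orthogonal projections of infinite rank in $D$, which we label
$e_{k,j}$ for $1\leq j\leq k<\infty$. As $\sH$ is separable, there are partial
isometries $S_{k,j}\in\bh$ with initial projection $e_{k,1}$ and final projection
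$e_{k,j}$. The partial isometries $k^{-1/2}(S_{k,1}+\dots+S_{k,k})$ have mutually
orthogonal initial spaces and mutually orthogonal ranges, so their strong sum
over $k$ is a partial isometry $V$. Since $e_{k,j}V=k^{-1/2}S_{k,j}$,
\begin{equation}\label{flat}
  V^*e_{k,j}V=k^{-1}e_{k,1}\qquad(1\leq j\leq k).
\end{equation}

Scalar multiples of normalizers are normalizers, so any $b\in\spn N(B,D)$ has the
form $b=n_1+\dots+n_m$ with $n_l\in N(B,D)$. Fix $k>m$, choose $\sigma\in\hat D$
with $\sigma(e_{k,1})=1$, and extend $\sigma$ to a state $\rho$ on $B$. For
$n\in N(B,D)$ and $i\neq j$, Proposition~\ref{commute} gives
\[
  (n^*e_{k,i}n)(n^*e_{k,j}n)=n^*(nn^*)\,e_{k,i}e_{k,j}\,n=0 .
\]
The two factors on the left lie in $D$, so $\sigma(n^*e_{k,j}n)\neq0$ for at most
one $j$. There are therefore at least $k-m$ indices $j$ such that
$\sigma(n_l^*e_{k,j}n_l)=0$ for every $l$. Let $p$ be the sum of the
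corresponding projections $e_{k,j}$.

The seminorm $\norm{x}_\rho=\rho(x^*x)^{1/2}$ is dominated by the norm of $B$. It
vanishes on each $pn_l$, hence on $pb$. Using~\eqref{flat},
\[
  \norm{V-b}^2\geq\norm{p(V-b)}_\rho^2=\norm{pV}_\rho^2=\rho(V^*pV)
  \geq\frac{k-m}{k}.
\]
Letting $k\to\infty$ gives $\norm{V-b}\geq1$. As $\norm V=1$, the distance is
exactly $1$.
\end{proof}

\end{document}
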